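\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,longtable}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}[Th]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Alg}{\mathfrak{Alg}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

{\Large The geometric classification of associative algebras of dimensions six and seven}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\bf Abstract.}
We determine the irreducible components of the varieties $\Alg_6$ and $\Alg_7$ of complex unital associative algebras. The first has $29$ components and $23$ rigid algebras, and the second has $76$ components and $63$ rigid algebras. In each dimension exactly three components consist of local algebras.

\smallskip

{\bf Keywords:} associative algebra, degeneration, irreducible component, rigid algebra, inverse system.

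\smallskip

{\it 2020 MSC}: 16P10, 16S80, 14D06, 14L30.

\section{Introduction}

The algebras of a fixed dimension that satisfy given identities form an algebraic variety, and the geometric classification asks for its irreducible components. The answer is known, for instance, for Lie algebras \cite{CD} and commutative associative algebras \cite{M80} up to dimension seven, and for Jordan algebras of dimension four \cite{KM}. Many other cases are collected in \cite{KKP}.

For the variety $\Alg_n$ of unital associative algebras the problem goes back to Flanigan \cite{F} and Gabriel \cite{G}. Gabriel solved it for $n\le4$ and Mazzola \cite{M79} for $n=5$. The closest later work is that of Schaps and Dana-Picard \cite{S,DS92,DS96,D}. They introduced basis graphs, found many generic algebras of dimensions six to eight, both local and non-local, and obtained lower bounds for the number of components. Rigid algebras with square-zero radical were studied in \cite{Ci}, and the components of the variety of five dimensional nilpotent algebras were found in \cite{IKP}. For $n=6$ the survey \cite{Mak} records $21$ rigid algebras and more than $21$ components.

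Here we solve the problem for $n=6$ and $n=7$: there are $29$ and $76$ components. To our knowledge, no complete list was known for $n=7$. We have not compared our tables with \cite{DS92,DS96,D} entry by entry, and we claim no priority for individual algebras or for the list in dimension six. The number of rigid algebras in dimension six is $23$, of which $21$ have no loops in their basis graph. The proof needs neither a list of isomorphism classes nor a computer.

\section{Definitions and notation}

Algebras are finite dimensional, associative and unital, and the ground field is $\C$. The variety $\Alg_n$ consists of all such multiplications on $\C^n$. The group $GL_n$ acts on it by change of basis, and the orbit of $A$ has dimension $n^2-\dim Der(A)$. An algebra is {\it rigid} if its orbit is open. The {\it closure} of a family of algebras is the closure of the union of their orbits, and its points are called {\it limits} of the family. All our sets are constructible, so Zariski and Euclidean closures agree.

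An algebra is {\it indecomposable} if it is not a direct product, and a component is indecomposable if its general member is. We use the following notation.
\begin{enumerate}
\item $J=\rad A$, and $Z(A)$ is the centre of $A$.
\item $e_1,\dots,e_r$ is a complete system of primitive orthogonal idempotents, $r=r(A)$, and $c_{ij}=\dim e_iAe_j$.
\item The {\it graph} of $A$ (the basis graph of \cite{S}) has vertices $1,\dots,r$, with $c_{ij}$ arrows $i\to j$ for $i\ne j$ and $c_{ii}-1$ loops at $i$. It is connected if and only if $A$ is indecomposable.
\item If $A$ is local, then $h=(h_1,h_2,\dots)$, where $h_i=\dim J^i/J^{i+1}$.
\item $\Lambda^q=\C\la x,y\ra/(x^2,y^2,yx-qxy)$.
\end{enumerate}
If $e_iAe_jAe_i\not\subset J$, then $e_i$ and $e_j$ are equivalent. In this case the corresponding rows of $(c_{ij})$ coincide, and so do the corresponding columns.

\section{Methods}

The first lemma is classical (see \cite{G,S}).

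\begin{Lem}\label{idem}
Let $f_1,\dots,f_k$ be orthogonal idempotents of $A$ with sum $1$. Every algebra close to $A$ is isomorphic to one close to $A$ in which the $f_i$ are still orthogonal idempotents with the same spaces $f_iAf_j$.
\end{Lem}
\begin{proof}
The spectral idempotents of $\sum jf_j$ attached to small discs around $1,\dots,k$ depend continuously on the multiplication. Hence so do their Peirce spaces, and a linear map close to the identity moves them back.
\end{proof}

Thus $r(A)$ and the number of blocks are lower semicontinuous. Call $A$ {\it stable} if $r$ is constant near $A$. An algebra is unstable exactly when it is a limit of algebras with larger $r$, and the unstable algebras form a closed set. The general member of a component is stable. All algebras close to a stable algebra have the same graph.

\begin{Lem}\label{prod}
The components of $\Alg_n$ correspond bijectively, by taking closures of direct products, to multisets of indecomposable components of varieties $\Alg_{n_i}$ with $\sum n_i=n$.
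\end{Lem}
\begin{proof}
Let $A$ be general in a component $X$, and choose a component $X_i$ through each block of $A$. The closure of $\prod X_i$ is irreducible and contains $A$, so it lies in $X$. It equals $X$ by Lemma \ref{idem}, applied to the central idempotents. Each $X_i$ is indecomposable, since otherwise the general member of $X$ would have more blocks than $A$.

Conversely, let $A_i$ be general members of indecomposable components $X_i$. By Lemma \ref{idem}, every algebra close to $\prod A_i$ is a product of indecomposable members of the $X_i$. So the closure of $\prod X_i$ is a component. It determines the multiset because the decomposition into blocks is unique.
\end{proof}

For local algebras we use a noncommutative version of Macaulay's inverse systems. Let $F=\C\la x_1,\dots,x_d\ra$ and $U=\la x_1,\dots,x_d\ra^*$. For $d\le3$ we write $x,y,z$ for the generators and $a,b,c$ for the dual basis. Then $F^*$ is the space of noncommutative power series on $U$. The {\it derivative} $\partial_a^L$ deletes an initial letter $a$ and kills the words beginning with another letter, and $\partial_a^R$ does the same on the right. An {\it inverse system} is a finite dimensional subspace $D\subset F^*$ closed under all derivatives. It is dual to the algebra $A(D)=F/D^\perp$.

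A local algebra with a minimal set of generators of $J$ corresponds to an inverse system of polynomials containing $1$ and $U$. Its leading forms of degree $i$ make up a space $W_i$ of dimension $h_i$, and
$$W_{i+1}\subset (W_i\otimes U)\cap(U\otimes W_i).$$
We put $W=W_2$. Suppose that a $GL_n$-stable set $X$ of local algebras with $h_1=d$ gives, over all choices of generators, a $\delta$-dimensional set of inverse systems. Counting algebras together with generators yields
\begin{equation}\label{dim}
\dim X=n^2+\delta-d(n-1).
\end{equation}

For $0\ne v\in U$ the series $\chi_v=1+v+v^2+\cdots$ is a character of $F$. If $D'$ is an inverse system of polynomials, then $D'\oplus\la\chi_v\ra$ is dual to $A(D')\times\C$.

\begin{Lem}\label{point}
Let $D$ and $D_t$ be inverse systems of polynomials, of dimensions $n$ and $n-1$. If $D_t\oplus\la\chi_{v(t)}\ra$ has a basis converging coefficientwise to a basis of $D$ as $t\to0$, then $A(D)$ is unstable.
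\end{Lem}
\begin{proof}
Choose $n$ words forming a basis of $A(D)$. They form a basis of $A(D_t)\times\C$ for small $t$, and the structure constants converge.
\end{proof}

When applying this lemma we write $\equiv$ for congruence modulo $D_t$. The next lemma is analogous to the splitting of points from commutative algebras in \cite{M80,CJN}.

\begin{Lem}\label{split}
Let $D_0$ be an inverse system of polynomials containing $1,a,\dots,a^{m-1}$, where $m\ge1$. Then $A(D)$ is unstable if $D=D_0\oplus\la a^m\ra$, or if $D=D_0\oplus\la a^m,a^{m+1}+g\ra$ for a polynomial $g$ whose derivatives lie in $D_0$.
\end{Lem}
\begin{proof}
In the first case take $D_t=D_0$. Then $t^{-m}\chi_{ta}\equiv a^m+O(t)$. In the second take $D_t=D_0\oplus\la a^m-tg\ra$. Then $t^{-m-1}\chi_{ta}\equiv a^{m+1}+g+O(t)$.
\end{proof}

To exclude inclusions between closures we use dimensions and the following standard facts. The conditions $\dim Z(A)\le k$ and ``$A$ is Frobenius'' are open. For local algebras the conditions $\dim J^i\le k$ are closed. Finally, the inner derivations form a space of dimension $n-\dim Z(A)$.

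\section{Main theorem}

Lemma \ref{loopless} below attaches a rigid algebra $\mathfrak P(\Gamma)$ to every connected loopless graph $\Gamma$ with $n\le7$ vertices and arrows in total. In this notation the results of Gabriel and Mazzola \cite{G,M79} read as follows. {\it For $n\le5$ the indecomposable components of $\Alg_n$ are the closure of the family $\Lambda^q$ and the closures of the algebras $\mathfrak P(\Gamma)$. There are $1,0,1,2,5$ such graphs for $n=1,\dots,5$.} In particular, the general $\Lambda^q$ is stable. Also, every local algebra of dimension $2$, $3$ or $5$ is a limit of non-local algebras having a one dimensional representation.

\begin{Th}\label{main}
The indecomposable components of $\Alg_6$ and $\Alg_7$ are the closures of the algebras and families in Tables 1--3. There are $18$ and $44$ of them respectively, and the other components are the products given by Lemma \ref{prod}. Consequently,
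\begin{itemize}
\item $\Alg_6$ has dimension $36$, $29$ irreducible components and $23$ rigid algebras;
\item $\Alg_7$ has dimension $53$, $76$ irreducible components and $63$ rigid algebras.
\end{itemize}
\end{Th}

\subsection{Local algebras.}
Put $w_q=aab+q\,aba+q^2baa$. The next proof uses the description of tensors as twisted potentials, familiar from \cite{AS}.

\begin{Lem}\label{cubic}
Let $W\subset U\otimes U$ be two dimensional and $0\ne w\in(W\otimes U)\cap(U\otimes W)$. Up to a scalar factor, one of the following holds for some $a,b,c\in U$, with $a,b$ independent in (3)--(5):
\begin{enumerate}
\item $w=a^3$ and $a^2\in W$;
\item $w=abc$ and $W=\la ab,bc\ra$;
\item $w=w_q+sa^3$ and $W=\la a^2,ab+q\,ba\ra$, where $q\neq0$;
\item $w=a^3+b^3$ and $W=\la a^2,b^2\ra$;
\item $w=a^3+abb-bab+bba$ and $W=\la a^2+b^2,ab-ba\ra$.
\end{enumerate}
\end{Lem}
\begin{proof}
Suppose that $w=af$ with $f\in W$. If $f$ had rank at least two, the right derivatives of $w$ would span $W$ and show that all its elements have rank at most one, which is absurd. So $w=abc$, and we get (1) or (2). The same applies to $w=fc$.

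Otherwise the left derivatives of $w$ span $W$, and so do the right ones. Then all three tensor factors of $w$ are supported on the same plane $U_0\subset U$. For a basis $f_1,f_2$ of $W$ we have $w=\sum f_iu_i=\sum\sigma(u_i)f_i$ with $\sigma\in GL(U_0)$. Thus $w$ is fixed by $\tau:v_1v_2v_3\mapsto\sigma(v_3)v_1v_2$, and by $\tau^3=\sigma^{\otimes3}$.

If $\sigma$ is not diagonalizable, then $w$ is fixed by its unipotent part. So $w\in\la a^3,aab,aba,baa\ra$ for an eigenvector $a$, and $\tau$-invariance gives (3).

Let $\sigma a=\lambda a$ and $\sigma b=\mu b$. The fixed space of $\tau$ is spanned by $a^3$ if $\lambda=1$, by $w_{1/\lambda}$ if $\lambda^2\mu=1$, and by the analogous tensors with $a$ and $b$ interchanged. For $\lambda\ne\mu$ this gives (3), or (5) when $\{\lambda,\mu\}=\{1,-1\}$. For $\lambda=\mu=1$ the tensor $w$ is a symmetric binary cubic, which gives (4) or $w_1$. For $\lambda=\mu\ne1$ the fixed space is a two dimensional irreducible $GL(U_0)$-module. The group is transitive on its nonzero vectors, which gives (3).
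\end{proof}

\begin{Lem}\label{local}
Every stable local algebra of dimension $6$ or $7$ lies in the closure of a family from Table 3.
\end{Lem}
\begin{proof}
We divide the local algebras into irreducible families. It is enough to show that the general member of each family is unstable or belongs to Table 3.

\smallskip
{\it Case 1: $h_3=0$.} The algebra is given by a subspace $W\subset U\otimes U$, so each $h$ gives one irreducible family. The values $(4,1)$, $(3,2)$, $(4,2)$, $(3,3)$ are in Table 3. If $W=0$, Lemma \ref{split} applies with $m=1$. If $h=(2,3)$ or $(2,4)$, then $W$ contains a square, and it applies with $m=2$. If $h=(5,1)$, the skew part of the form spanning $W$ has a kernel. A general such form is therefore $a^2+g$ with $g$ in the other four variables, and the lemma applies with $m=1$.

\smallskip
{\it Case 2: $h_2=1$, $h_3\ne0$.} Here $W=\la a^2\ra$, and $J^2=\la x^2,\dots,x^{m+1}\ra$ for a generator $x$ and some $m\ge2$ with $x^{m+1}\ne0=x^{m+2}$. Since $J^3=xJ^2$, the other generators $y_j$ can be chosen with $xy_j=0$. Then $y_jJ\subset J^2$ is killed by $x$, so it lies in $\la x^{m+1}\ra$. Hence $D=\la1,U,a^2,\dots,a^m,a^{m+1}+g\ra$ with $g$ quadratic, and Lemma \ref{split} applies.

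\smallskip
{\it Case 3: $h=(d,2,1)$, $d=2,3$.} Now $D=\la1,U,W,w+g\ra$, where $(W,w)$ is as in Lemma \ref{cubic} and $g\in U\otimes U$ is arbitrary. Types (1) and (4) are covered by Lemma \ref{split} with $m=2$. For $p\in J^2$ and $\ell\in U$, the substitution $x_j\mapsto x_j+\ell(x_j)p$ adds $\ell\otimes w(p,\cdot)+w(\cdot,p)\otimes\ell$ to $g$. So, besides elements of $W$, we may add to $g$:
$$
\begin{array}{ll}
a\ell,\quad \ell c&\text{in type (2)},\\
\ell a+q^{-1}a\ell,\quad \ell b+q^2b\ell&\text{in type (3) with }s=0,\\
\ell a+a\ell,\quad \ell b-b\ell&\text{in type (5)}.
\end{array}
$$

{\it Type (2), $d=3$.} In general $a,b,c$ is a basis. After rescaling we get $g=ba+ca+cb+\alpha\,bb$. This is $\mathfrak N^\alpha$.

{\it Type (2), $d=2$.} In general we may take $b=a+c$ and $g=ca$. For $x,y$ dual to $a,c$ the algebra has the presentation
$$x^3=0,\qquad yx=x^2y,\qquad y^2=xy-x^2.$$
Let $B$ be spanned by orthogonal idempotents $e_0,\dots,e_3$ and by $\alpha\in e_3Be_2$, $\beta\in e_2Be_1$ with $\alpha\beta=0$. Put $s=t^2/(1+t)$. For small $t\ne0$ the elements $x=se_2+te_3$ and $y=-se_0+(s-t)e_1+\alpha+\beta$ generate $B$, and
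$$x(x-s)(x-t)=0,\qquad yx=x(x-s)y,\qquad y^2=(x-t)y-\frac{(x-s)(x-t)}{1+t}.$$
So $1,x,x^2,y,xy,x^2y$ is a basis of $B$, whose structure constants converge to those of our algebra.

{\it Type (3).} For general $q$ a change $b\mapsto b+\kappa a$ removes $s$, and the part of $g$ involving only $a,b$ can be removed. For $d=2$ we get $\mathfrak Q^q$. For $d=3$ we use also the changes $c\mapsto c+u$, $u\in\la a,b\ra$, and reduce a general $g$ to $c^2$. Lemma \ref{split} then applies to the letter $c$ with $m=1$.

{\it Type (5), $d=2$.} All of $g$ can be removed. In the basis $a\pm ib$ of $U$ the algebra becomes $\C\la x,y\ra/(x^2,y^2,xyx-yxy)$. It is a limit of the algebras with relations $x^2=y^2=t^2$, $xyx=yxy$, which are isomorphic to $\C S_3$.

{\it Type (5), $d=3$.} Using also $c\mapsto c+\kappa b$, we reduce a general $g$ to $c^2+\beta\,ac$. Put $q=-1+\beta t/2$ and
$$Y=a^2+b^2+t(ca+q^2ac)-t^2(bba+q\,bab+q^2abb).$$
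Then $D_t=\la1,a,b,c-tb^2,ba+q\,ab,Y\ra$ is an inverse system. For $v=t^2(a+tc)$ we have
$$\chi_v\equiv t^4\big(b^2+(a+tc)^2+t^2a^3-Y\big)+O(t^7)=t^6(w+g)+O(t^7),$$
and Lemma \ref{point} applies.

\smallskip
{\it Case 4: $h=(2,2,2)$.} If $W_3$ contains a tensor of type (3), (4) or (5), then $W$ is given by Lemma \ref{cubic}. Otherwise $W_3$ consists of decomposable tensors, so only one tensor factor varies in it. This forces $W=aU$ or $W=Ua$. Thus, in a suitable basis, $W$ is one of
$$\la a^2,b^2\ra,\qquad\la ab,ba\ra,\qquad\la a^2,ab+q\,ba\ra\quad(q\in\mathbb P^1).$$
In each case $(W\otimes U)\cap(U\otimes W)$ is two dimensional, so it equals $W_3$. The quadratic terms of the two cubic elements of $D$ are arbitrary. In the first case Lemma \ref{split} applies with $m=2$.

In the second case the general algebra is defined by $x^2=yxy$, $y^2=xyx$ and $J^4=0$. Indeed, the substitutions $x\mapsto x+\kappa xy$, $y\mapsto y+\kappa'yx$ remove the other cubic terms, and we rescale. Let $\omega$ be a primitive cube root of unity and $\gamma=2t^2-t$. The algebra $M_2(\C)\times\C^3$ is generated by
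$$x=(E_{12};t,t\omega,t\omega^2),\qquad y=(\gamma E_{21};t,t\omega^2,t\omega).$$
The element $\zeta=xy+yx-\gamma$ is central, and
$$x^2=y\zeta,\qquad y^2=x\zeta,\qquad\zeta^2=t\zeta,\qquad xy\zeta=t^2\zeta.$$
So the structure constants in the basis $1,x,y,xy,\zeta,x\zeta,y\zeta$ are polynomials in $t$. At $t=0$ they give our algebra.

In the third case put $f=ab+q\,ba$. For a general member, a substitution $y\mapsto y+\kappa x^2$ and a rescaling give $D=\la1,U,a^2,f,a^3+b^2,w_q+g\ra$. Put
$$a'=a+q(1-q)tb,\qquad a''=a-(1-q)tb,\qquad Y=a'aa''+b^2-tg.$$
Since $a'a=aa''+(1-q)tf$, the space $D_t=\la1,U,aa'',f,Y\ra$ is an inverse system. Take $\xi=q^2t^2$ and $v=\xi(a+qtb)$. Then $v^2=\xi^2(aa''+tf)+\xi^3b^2$, so
$$\xi^{-3}\chi_v\equiv b^2+(a+qtb)^3-Y+O(t^2)=t(w_q+g)+O(t^2),$$
and Lemma \ref{point} applies.

\smallskip
{\it Case 5: $h=(2,2,1,1)$.} Here $W_4=\la a^4\ra$ and $W=\la a^2,f\ra$ with $f=f_1ab+f_2ba+f_3bb$. We have
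$$D=\la1,U,W,\ a^3+\partial_a^Lw,\ a^4+w+g\ra,$$
where $g$ is an arbitrary quadratic form and $w$ is a cubic form such that $\partial_b^Lw$, $\partial_b^Rw$ and $\partial_a^Lw-\partial_a^Rw$ lie in $W$. In terms of the coefficients of $w$, the three triples
$$(w_{bab},w_{bba},w_{bbb}),\quad(w_{abb},w_{bab},w_{bbb}),\quad(w_{aab}-w_{aba},\,w_{aba}-w_{baa},\,w_{abb}-w_{bba})$$
are multiples of $(f_1,f_2,f_3)$. We may change $w$ by $a^3$, and by $aab+aba+baa$ through $y\mapsto y+\kappa x^2$. Modulo these two forms the solutions are as follows.
\begin{itemize}
\item If $f_3\ne0$, a change $b\mapsto b+\kappa a$ gives $f_2=-f_1$. Then $w=\lambda b^3$, with $\lambda=0$ unless $f_1=0$.
\item If $f_3=0$ and $f_1^2\ne f_2^2$, then $w=\nu(f_1^2aab+f_1f_2aba+f_2^2baa)$.
\item If $f=ab-ba$, then $w=\lambda(abb-bab+bba)+\nu(aab-aba+baa)$.
\item If $f=ab+ba$, then $w=\lambda(abb+bab+bba)+\nu(aab-baa)$.
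\end{itemize}
In the first two cases all derivatives of $w$ lie in $W$, and Lemma \ref{split} applies with $m=3$.

In the third case take $D_t=\la1,U,a^2-\lambda tb^2,ab-ba,Y\ra$, where
$$Y=a^3-tw+\lambda\nu t^2b^3+\lambda b^2-tg.$$
This is an inverse system, and
$$t^{-3}\chi_{ta}\equiv\lambda b^2+a^3+ta^4-Y+O(t^2)=t(a^4+w+g)+O(t^2).$$

In the fourth case we may assume $\lambda\ne0$. Put $\xi=t^2/\lambda$, $q=1+\nu t/\lambda$ and $v=\xi(a+tb)$. Take $D_t=\la1,U,a^2,ab+q\,ba,Y\ra$, where
$$Y=a^3+tq^{-1}w_q+\lambda b^2-\nu\,ba-\xi g.$$
Then
$$\xi^{-3}\chi_v\equiv\lambda b^2-\nu\,ba+(a+tb)^3+\xi a^4-Y+O(t^3)=\xi(a^4+w+g)+O(t^3).$$
In both cases the limit of $Y$ is $a^3+\partial_a^Lw$ modulo $W$, so Lemma \ref{point} applies.

\smallskip
{\it Case 6: $h=(2,3,1)$.} Now $D=\la1,U,\varphi^\perp,w+g\ra$ for a nonzero quadratic element $\varphi\in F$. The cubic form $w$ vanishes on $x\varphi,y\varphi,\varphi x,\varphi y$. These four equations define a subvariety of $\mathbb P^3\times\mathbb P^7$ whose components have dimension at least $6$. Its fibre over $\varphi$ is $\mathbb P^3$, except that over the conic of squares it is $\mathbb P^4$. Hence it is irreducible, and we may assume $\varphi=yx-qxy$ with $q$ and $w$ general. The substitution $x\mapsto x+\kappa y^2$ changes $g(\varphi)$ by $\kappa(1-q)w(y^3)$. So the general algebra is graded, and it is determined by $q$ and the values of $w$ on $x^3,x^2y,xy^2,y^3$.

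Let $B$ be spanned by orthogonal idempotents $e_1,\dots,e_5$ and by $\alpha\in e_1Be_2$, $\beta\in e_2Be_3$ with $\alpha\beta=0$. Take $(\nu_1,\nu_2,\nu_3)=(q,1,q^{-1})$ and general $\nu_4,\nu_5$, and put
$$x=\sum\nu_i^{-1}e_i,\qquad y=\sum\nu_ie_i+\alpha+\beta.$$
Then $yx-qxy=1-q$. The words of length at most two span the hyperplane $H=\la x^2,x,1,y,y^2,xy-1\ra$.

Define a functional $\psi$ by $\psi(e_i)=0$, $\psi(\alpha)=q/(q-1)$ and $\psi(\beta)=-1/(q-1)$. With $\kappa=q+1+q^{-1}$ we have
$$\psi(x^i)=\psi(xy)=0,\quad\psi(y)=1,\quad\psi(y^2)=\kappa+1,\quad\psi(y^3)=\kappa^2,$$
$$\psi(x^2y)=-q^{-1},\quad\psi(xy^2)=1+q^{-1}.$$
Let $w$ be the functional that vanishes on $H$ and agrees with $\psi$ on $\rad B$. Let $s_i$ be the elementary symmetric functions of $\nu_1,\dots,\nu_5$. With $\sigma=\nu_4+\nu_5$ and $\pi=\nu_4\nu_5$ we have $s_1=\kappa+\sigma$, $s_2=\kappa+\kappa\sigma+\pi$ and $s_5=\pi$. The radical contains $x^2y-x$, $xy^2-y$ and
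$$y^3-s_1y^2+s_2y-s_3+s_4x-s_5x^2,\qquad y^2-s_1y+s_2-s_3x+s_4x^2-s_5x^3.$$
Applying $w$ to these elements gives
$$\big(w(x^3),w(x^2y),w(xy^2),w(y^3)\big)=\Big(\frac{\sigma-1}{\pi},\,-\frac1q,\,\frac1q,\,\pi-\sigma\Big).$$
Varying $\sigma,\pi$ and rescaling $x,y$, we obtain a dense subset of $\C^4$. So the general algebra of this case is the graded algebra associated with the filtration of $B$ by word length. It is therefore a limit of $B$.

\smallskip
These six cases exhaust the possible $h$ with sum $5$ or $6$.
\end{proof}

\subsection{Non-local algebras.}

\begin{Lem}\label{loopless}
Let $\Gamma$ be a connected loopless graph with $n\le7$ vertices and arrows in total. There is a rigid algebra $\mathfrak P(\Gamma)$ with graph $\Gamma$ whose closure contains all algebras with this graph.
\end{Lem}
\begin{proof}
Fix the idempotents and the spaces $e_iAe_j$, and let $Y$ be the variety of compatible multiplications. By Lemma \ref{idem} it suffices to show that $Y$ is irreducible and has a dense orbit. A product along a $2$-cycle vanishes unless its vertices are equivalent.

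If $\Gamma$ is a single $2$-cycle, then $Y=\C$ and its general point is $M_2(\C)$. For every other $\Gamma$ whose underlying simple graph is a tree, all products of arrows vanish and $Y$ is a point.

Otherwise $\Gamma$ is a triangle with three or four arrows. There are nine such graphs, listed in Table 1. For the two containing $1\to2\to3\to1$ and no $2$-cycle, $Y$ is a point. For the four acyclic ones, and for $1\rightleftarrows2$, $1\to3\to2$, only one product of Peirce spaces can be nonzero. It is an arbitrary element of $\C$ or $\C^2$, and all nonzero choices are equivalent. The last two graphs have a $2$-cycle acting on two arrows, both entering or both leaving the third vertex. The two constants $\alpha,\beta$ of this action are arbitrary, and both products along the $2$-cycle have coefficient $\alpha\beta$. So $Y=\C^2$, and $\alpha\beta\ne0$ is one orbit.
\end{proof}

\begin{Lem}\label{corner}
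Put $R=e_1Ae_1$, $M=e_1A(1-e_1)$ and $N=(1-e_1)Ae_1$. Then $A$ is unstable in each of the following cases:
\begin{enumerate}
\item $\dim R\in\{2,3,5\}$ and $MN=(\rad R)M=N(\rad R)=0$;
\item $R=\C[x]/(x^k)$ with $k\ge2$, $c_{ii}=1$ for $i\ne1$, and all products of off-diagonal Peirce spaces vanish.
\end{enumerate}
\end{Lem}
\begin{proof}
(1) Approximate $R$ by non-local algebras with characters. A subsequence of these characters converges to the character of $R$. Let the approximating algebras act on $M$ and $N$ through them.

(2) Decompose each $e_1Ae_j$ and $e_jAe_1$, $j\neq1$, into cyclic $R$-modules. Replace $R$ and the free summands by $\C[x]/(x^{k-1}(x-t))$, and keep the other summands.
\end{proof}

\begin{Lem}\label{mixed}
Every stable indecomposable non-local algebra of dimension $6$ or $7$ whose graph has a loop lies in the closure of an entry of Table 2.
\end{Lem}
\begin{proof}
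Such an algebra is basic, since two equivalent idempotents would force dimension at least $8$. Connectedness gives $r\le3$.

\smallskip
{\it Case 1: $r=3$.} If there are only two arrows besides the loops, Lemma \ref{corner}(1) applies. So let $n=7$, with three arrows and one loop $x$ at the vertex $1$.

Suppose that $x\notin J^2$. If $x$ kills all arrows, Lemma \ref{corner}(1) applies. Otherwise two arrows are parallel, all products of arrows vanish, and Lemma \ref{corner}(2) applies.

Suppose that $x=uv$ with $u\in e_1Ae_2$ and $v\in e_2Ae_1$. The third arrow joins the vertex $3$ to $1$ or to $2$, and all other products in $J$ vanish. If it joins $3$ to $1$, replacing $vu=0$ by $vu=te_2$ gives a deformation in which $uv/t$ is a new idempotent. If it joins $3$ to $2$, we have $\mathfrak B_5$ or its opposite.

\smallskip
From now on $r=2$. Put $R=e_1Ae_1$, $T=e_2Ae_2$, $M=e_1Ae_2$ and $N=e_2Ae_1$, of dimensions $\rho,\theta,m,l$. Up to renumbering and passing to the opposite algebra, $\rho\ge\theta$ and $m\ge l$. Note that $\rho\ge2$, and that $NM=0$ if $\theta=1$.

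\smallskip
{\it Case 2: $m+l\le2$.} If $m+l=1$, Lemma \ref{corner}(1) applies at one of the vertices unless $(\rho,\theta)=(4,1)$. So we may assume that $\rho\le4$ and $\theta\le2$.

If $(m,l)=(2,0)$, both radicals act on $M$ by multiples of one nilpotent operator. The action of $R$ is then an arbitrary functional $\lambda$ on $\rad R/\rad^2R$. If $m=l=1$, the product $M\times N\to R$ is an arbitrary element $z$ of the two-sided socle of $R$. The same holds for $T$.

Every pair $(R,\lambda)$ or $(R,z)$ is a limit of such pairs with $R=\C[x]/(x^\rho)$ or $R=\Lambda^q$. Indeed, let $R$ not be generated by one element.
\begin{itemize}
\item If $\rho=3$, choose a basis $x,y$ of $\rad R$ with $\lambda(y)=0$, respectively $z\in\la y\ra$, and set $x^2=ty$.
\item If $\rho=4$, then $\rad R=\la x,y,p\ra$ with $p$ in the socle and $\rad^2R\subset\la p\ra$. When $p$ can be chosen with $\lambda(p)=0$, respectively $z\in\la p\ra$, we make the bilinear form on $\la x,y\ra$ general and get $\Lambda^q$.
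\item The only remaining possibility is $R=\C[x,z]/(x^3,xz,z^2)$. Here we set $x^3=tz$.
\end{itemize}
For $R=\Lambda^q$ and general $\lambda$ or $z$ we obtain $\mathfrak C_1^q$, $\mathfrak C_2^q$ and $\mathfrak C_3^q$.

Let $R=\C[x]/(x^\rho)$, and put $R_t=\C[x]/(x^{\rho-1}(x-t))$. If $l=0$ and $\theta=1$, use Lemma \ref{corner}(2). If $(m,l)=(2,0)$ and $T=\C[y]/(y^2)$, then in general $M=\C[\varepsilon]/(\varepsilon^2)$, with $x$ and $y$ acting as $\varepsilon$. We pass to $R_t$ and set $y^2=ty$, $\varepsilon^2=t\varepsilon$. If $m=l=1$ and $\rho\ge3$, we pass to $R_t$ and replace $x^{\rho-1}$ by $x^{\rho-2}(x-t)$ in $z$. If $m=l=1$ and $\rho=\theta=2$, the general algebra is generated by arrows $u,v$ with $uvu=vuv=0$. We deform these relations to $uvu=tu$ and $vuv=tv$. In each case $r$ increases.

\smallskip
{\it Case 3: $m+l\ge3$, $(\rho,\theta)=(2,1)$.} If $MN=0$, use Lemma \ref{corner}(2). Otherwise $MN=\rad R$, and this ideal kills $M$ and $N$ because $NM=0$. The algebra is given by a bilinear form on $M\times N$. Forms of maximal rank give $\mathfrak B_1$, $\mathfrak B_2$ and $\mathfrak B_3$.

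\smallskip
{\it Case 4: $m+l=3$, $(\rho,\theta)=(3,1)$.} Again $MN$ kills $M$ and $N$. First let $R=\C[x,y]/(x,y)^2$.
\begin{itemize}
\item If $MN=\rad R$, then $A$ is generated by $u_1,u_2\in M$ and $v\in N$ with $vu_1=vu_2=0$. We deform the first relation to $vu_1=te_2$.
\item If $M$ is faithful, then $m=3$, and $M$ is $R$ or its dual. We deform $R$ to a non-local algebra together with this module.
\item Otherwise we can choose $y$ with $yM=0$ and $MN\subset\la y\ra$. Setting $x^2=ty$ reduces us to $R=\C[x]/(x^3)$.
\end{itemize}
Now let $R=\C[x]/(x^3)$. If $MN=0$, use Lemma \ref{corner}(2). Otherwise $(m,l)=(2,1)$ and $MN=\la x^2\ra$. We pass to $R_t$ and replace $x^2$ by $x(x-t)$ in the product $M\times N\to R$. If $xM\ne0$, we also replace $M$ by $\C[x]/(x(x-t))$.

\smallskip
{\it Case 5: $m+l=3$, $\rho=\theta=2$.} Let $x$ and $y$ span $\rad R$ and $\rad T$.

Let $m=3$. Then $xMy=0$, since otherwise $\dim M\ge4$. If $x$ and $y$ act linearly independently, then $M$ is $\C[x,y]/(x,y)^2$ or its dual. We replace $x^2=0$ by $x^2=tx$ in $R$ and in this module. Otherwise they act as $\alpha\varepsilon$ and $\beta\varepsilon$ with $\varepsilon^2=0$, and in general $\alpha\ne0$. We set $\varepsilon^2=t\varepsilon$, $x^2=\alpha tx$ and $y^2=\beta ty$.

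Let $m=2$ and $N=\la v\ra$. Write $uv=f(u)x$ and $vu=g(u)y$ for $u\in M$. If $xM=My=0$, then $f$ and $g$ are arbitrary, and a general pair gives $\mathfrak B_4$. Otherwise there is a basis of $M$ with $xu_1=\alpha u_2$, $u_1y=\beta u_2$ and $xu_2=u_2y=0$. Associativity then means that $f(u_2)=g(u_2)=0$ and $\alpha f(u_1)=\beta g(u_1)$. The last equation is irreducible. Its general solution is the algebra generated by $u=u_1$ and $v$ with the single relation $vuv=0$, which we deform to $vuv=tv$.
\end{proof}

\begin{Lem}\label{stable}
The general member of every entry of Table 2 is stable.
\end{Lem}
\begin{proof}
By Lemma \ref{idem} we must show that the $e_i$ stay primitive in a nearby algebra $A'$. For $\mathfrak C_i^q$ this follows from the stability of the general $\Lambda^q$.

In the other cases $R'=e_1A'e_1$ is two dimensional and the ideal $e_1A'e_2A'e_1$ is nonzero. Suppose that $R'\cong\C\times\C$. Then this ideal contains a primitive idempotent $e$ of $R'$. If $c_{22}=1$, then $e$ is equivalent to $e_2$. Hence $c_{12}=c_{21}=1$, and every other vertex adjacent to $2$ is adjacent to $1$. This fails for $\mathfrak B_1$, $\mathfrak B_2$, $\mathfrak B_3$ and $\mathfrak B_5$.

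For $\mathfrak B_4$ let $e_2A'e_1=\la v\ra$. The map $u\mapsto(uv,vu)$ on $e_1A'e_2$ is injective, as this is an open condition. The space $e_1A'e_2v$ is an ideal of $R'$ on which $R'$ acts through the character given by $v$. So it equals $\la e\ra$, and $ve=v$. Choose $u$ and $u'\ne0$ with $uv=e$ and $u'v=0$. Since $e_2A'e_2$ is commutative,
$$vu'=(vu)(vu')=(vu')(vu)=v(u'v)u=0.$$
This contradicts injectivity. The vertex $2$ is treated by passing to the opposite algebra.
\end{proof}

\subsection{The proof of the main theorem.}

\begin{proof}[Proof of Theorem \ref{main}]
The general member of an indecomposable component is stable. By Lemmas \ref{local}, \ref{loopless} and \ref{mixed}, the component is therefore the closure of an entry of Tables 1--3. We show that all these closures are components.

The entries of Tables 1 and 2 have stable general members and pairwise different connected graphs. A component containing one of them has the same general graph, so it is indecomposable and coincides with it. With Lemma \ref{prod}, this determines the non-local components of $\Alg_6$. It also determines those of $\Alg_7$ once the case $n=6$ is complete.

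We turn to Table 3. Its dimensions follow from \eqref{dim}. For $\mathfrak M_{d,e}$ we have $\delta=e(d^2-e)$. For $\mathfrak Q^q$ the parameters are $[a]$, $q$, $s$ and $g$ modulo $W$, so $\delta=1+1+1+2$. For $\mathfrak N^\alpha$ they are $[a]$, $[b]$, $[c]$ and $g$ modulo $W$, so $\delta=6+7$. The closures of these families consist of local algebras. Hence each of them can lie in a non-local component only as a subset of smaller dimension. We also note that a noncommutative algebra has at least two independent inner derivations.

\smallskip
{\it The case $n=6$.} One non-local component is the closure of $\C^6$. It has dimension $36$ and consists of commutative algebras. The others are given by noncommutative algebras depending on at most one parameter, so their dimensions are at most $35$. Hence $\mathfrak M_{3,2}$, which is noncommutative and of dimension $35$, gives a component.

The general members of $\mathfrak M_{4,1}$ and $\mathfrak Q^q$ are Frobenius and have two dimensional centre. Let $B$ be the general member of a component containing one of them. Then $B$ is Frobenius and has at most two blocks. The general member of $\mathfrak M_{3,2}$ is not Frobenius, and the two families have the same dimension $31$. So it remains to exclude non-local $B$.

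A Frobenius block other than $\C$ has no loopless source or sink in its graph. If it is basic, its left and right socles have dimension equal to its number of vertices. The first condition leaves, as possible blocks of dimension $3$, $5$ or $6$, the algebras $\mathfrak B_1$ and $\mathfrak B_1^{op}$, the square-zero algebras with two vertices and at least three arrows, and $\mathfrak P(\Gamma)$ for the oriented $3$-cycle. The second condition excludes all but the last. That algebra has five independent inner derivations and an outer grading derivation. Its orbit thus has dimension at most $30<31$. So $\mathfrak M_{4,1}$ and $\mathfrak Q^q$ give components.

\smallskip
{\it The case $n=7$.} A non-local component has dimension at most $49$. Indeed, multiplying a component of $\Alg_6$ by $\C$ adds $13$ to its dimension, and the others are noncommutative with at most one parameter. The families $\mathfrak M_{4,2}$ and $\mathfrak M_{3,3}$ have dimensions $53$ and $49$, and the second is not in the closure of the first because of $\dim J^2$. So both give components.

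The family $\mathfrak N^\alpha$ has dimension $44$ and centre $\la1,xyz\ra$. Since $J^3\ne0$, it is not in the closure of $\mathfrak M_{4,2}$ or $\mathfrak M_{3,3}$. Suppose that it lies in a non-local component with general member $B$. Then $\dim Z(B)\le2$, so $B$ has at least five independent inner derivations, and the component has dimension at least $45$. Hence $B$ is not rigid.

Every non-rigid general block has a nonzero central element in its radical. So $B$ is indecomposable, that is, $B$ is $\mathfrak C_2^q$, its opposite, or $\mathfrak C_3^q$. These algebras have a grading derivation. It is outer because it acts nontrivially on the loop $x$ modulo $J^2$. Their closures therefore have dimension at most $49-6+1=44$, a contradiction. So $\mathfrak N^\alpha$ gives a component.

\smallskip
{\it The count.} A component that is the closure of one orbit gives a rigid algebra. None of the listed families is of this kind. For $\mathfrak C_i^q$ the corner $\Lambda^q$ varies. For $\mathfrak M_{4,1}$ the eigenvalues of $f^{-1}f^{T}$ vary, where $W=\la f\ra$. For the other $\mathfrak M_{d,e}$ we have $e(d^2-e)>d^2$. Finally, $\mathfrak Q^q$ and $\mathfrak N^\alpha$ have at least six independent derivations. For $\mathfrak Q^q$ these are four inner ones and two gradings. For $\mathfrak N^\alpha$ they are five inner ones and the map $y\mapsto xyz$, $x,z\mapsto0$. So their orbits have dimensions at most $30$ and $43$. We obtain
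$$
\begin{array}{l|ccccccc}
n&1&2&3&4&5&6&7\\\hline
\text{indecomposable components}&1&0&1&3&5&18&44\\
\text{indecomposable rigid algebras}&1&0&1&2&5&13&38
\end{array}
$$
By Lemma \ref{prod}, $\Alg_6$ has $10+1+18=29$ components and $9+1+13=23$ rigid algebras. The three summands count products with a factor $\C$, the product of type $3+3$, and the indecomposable ones. Likewise $\Alg_7$ has $29+3+44=76$ components and $23+2+38=63$ rigid algebras, the middle terms coming from products of type $3+4$.
\end{proof}

\section{Appendix: Tables}

Table 1. {\it The rigid algebras $\mathfrak P(\Gamma)$. The arrows form a basis of the off-diagonal Peirce spaces, and unlisted products of arrows are zero.}

{\small
\begin{longtable}{c|l|l|c}
$n$&$\Gamma$&Products&Number\\\hline
6&two vertices, four arrows&&3\\
6&path on three vertices, three arrows&&6\\
6&$1\to2\to3\to1$&&1\\
6&$1\to2\to3$, $1\to3$&$(1\to2)(2\to3)=(1\to3)$&1\\\hline
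7&two vertices, five arrows&&3\\
7&path on three vertices, four arrows&&14\\
7&oriented tree on four vertices&&8\\
7&$1\rightrightarrows2\to3\to1$&&1\\
7&$1\rightrightarrows2$, $1\to3\to2$&$(1\to3)(3\to2)=(1\to2)_1$&1\\
7&$1\rightrightarrows2\to3$, $1\to3$, and opposite&$(1\to2)_1(2\to3)=(1\to3)$&2\\
7&$1\rightleftarrows2$, $1\to3\to2$&$(1\to3)(3\to2)=(1\to2)$&1\\
7&$1\rightleftarrows2$, $1\to3$, $2\to3$, and opposite&maximal parabolics of $M_3(\C)$&2\\\hline
\end{longtable}}

Table 2. {\it Non-local algebras with loops. Here $u_i\in e_1Ae_2$, $v_i\in e_2Ae_1$ and $p\in e_2Ae_3$. In $\mathfrak B_i$ we have $x\in e_1Ae_1$ and $y\in e_2Ae_2$. In $\mathfrak C_i^q$ we have $e_1Ae_1=\Lambda^q$. All other products of basis elements of $J$ are zero. A star means that the opposite algebra is a further entry.}

{\small
\begin{longtable}{c|l|l|l}
$n$&Name&Basis of $J$&Products\\\hline
6&$\mathfrak B_1$ $*$&$x,u_1,u_2,v_1$&$u_1v_1=x$\\
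6&$\mathfrak C_1^q$ $*$&$x,y,xy,u_1$&\\\hline
7&$\mathfrak B_2$ $*$&$x,u_1,u_2,u_3,v_1$&$u_1v_1=x$\\
7&$\mathfrak B_3$&$x,u_1,u_2,v_1,v_2$&$u_1v_1=u_2v_2=x$\\
7&$\mathfrak B_4$&$x,y,u_1,u_2,v_1$&$u_1v_1=x$, $v_1u_2=y$\\
7&$\mathfrak B_5$ $*$&$x,u_1,v_1,p$&$u_1v_1=x$\\
7&$\mathfrak C_2^q$ $*$&$x,y,xy,u_1,u_2$&$xu_1=yu_1=u_2$\\
7&$\mathfrak C_3^q$&$x,y,xy,u_1,v_1$&$u_1v_1=xy$\\\hline
\end{longtable}}

Table 3. {\it Families of local algebras and the dimensions of their closures.}

{\small
\begin{longtable}{c|l|l|c}
$n$&Name&Description&Dimension\\\hline
6&$\mathfrak M_{4,1}$&all local algebras with $h=(4,1)$&31\\
6&$\mathfrak M_{3,2}$&all local algebras with $h=(3,2)$&35\\
6&$\mathfrak Q^q$&$\C\la x,y\ra/(x^3,y^2,yx-qxy)$&31\\\hline
7&$\mathfrak M_{4,2}$&all local algebras with $h=(4,2)$&53\\
7&$\mathfrak M_{3,3}$&all local algebras with $h=(3,3)$&49\\
7&$\mathfrak N^\alpha$&generators $x,y,z$ with $J^4=0$, $x^2=xz=z^2=0$,&44\\
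&&$yx=zx=zy=xyz$, $y^2=\alpha\,xyz$&\\\hline
\end{longtable}}

\end{document}
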